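\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Hidden Conservation Laws of Collisionless Relaxation in Systems with Long-Range Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive approximate conservation laws for the Hamiltonian Mean Field (HMF) model and use them to calculate properties of its quasi-stationary states (qSS), with rigorous error bounds. The initial condition need not be close to a stationary state. At low energy, the mean square of the one-particle energy and the squared amplitude of the collective oscillation have a conserved sum. This law holds for any number of particles, over a number of mixing times that diverges as the energy goes to zero. It fixes the kurtosis of the momentum distribution in a qSS. For a rectangular water-bag with mismatch $\beta$ the kurtosis is $\frac{21}{10}(1+\beta^2)$, whereas the recent Local Mixing Core-Halo (LMCH) theory gives at most $\frac{21}{10}+\frac35\beta^2$. At high energy we obtain, in closed form, the leading change of the whole momentum distribution at infinite time. There LMCH can predict the wrong sign.
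\end{abstract}

\maketitle

A system with short-range forces forgets how it was prepared. Its equilibrium state depends on the initial condition only through a few conserved quantities. Systems with long-range (LR) forces behave differently. When the number of particles $N$ is large, collisions become negligible and the distribution function obeys the Vlasov equation~\cite{BraunHepp}. Collective oscillations are damped by phase mixing and by resonances, and the system is typically left in a quasi-stationary state (qSS) that retains much of its history~\cite{Campa,LevinRep}. To predict a qSS, one must know which features of the initial condition survive.

Lynden-Bell (LB) assumed that only the energy and the Casimir invariants do, and maximized an entropy under these constraints~\cite{LB}. His program continues to be developed~\cite{Nastac}. The core-halo (CH) theory instead describes the qSS as a degenerate core surrounded by a dilute halo~\cite{CH}, whose extent is found from the resonant motion of test particles~\cite{Gluckstern}. A third proposal is that particles simply spread along the orbits of the mean-field potential~\cite{local}. Teles, Pakter, and Levin combined the last two ideas in their Local Mixing Core-Halo (LMCH) theory~\cite{TPL}. It agrees very well with their simulations of the Hamiltonian Mean Field (HMF) model at intermediate energies, and it was put forward for arbitrary initial conditions.

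None of these theories comes with an estimate of its error. Mathematical results, for their part, mostly concern small perturbations of stationary states. For the HMF model, nonlinear Landau damping has been proved near stable homogeneous states~\cite{FR} and, for long but finite times, near a class of magnetized ones~\cite{FRS}. For uncoupled pendula, de Buyl, Mukamel, and Ruffo considered adding moments of the energy distribution to the LB constraints. They remarked that this is not viable for the HMF model, where those moments are not conserved~\cite{deBuyl}.

In this paper we show that certain moments become conserved, up to controlled errors, once a collective term is added to them. We do this at both ends of the energy range, for initial conditions far from stationarity. In each limit the conservation law gives a quantitative prediction with an error bound, and shows that LMCH misses an effect of leading order.

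The HMF model~\cite{AR} consists of particles on a ring, with
\begin{equation}
\dot\theta=p,\qquad \dot p=-\langle\sin(\theta-\theta')\rangle ,
\label{eom}
\end{equation}
where $\langle\cdot\rangle$ is the average over the particles, here over $\theta'$. The initial distribution $f_0$ may be any probability measure with bounded momenta, so Eq.~(\ref{eom}) covers both the Vlasov limit and finite $N$. As in Ref.~\cite{TPL}, we take $f_0$ symmetric under $(\theta,p)\to(-\theta,-p)$. The force is then $-m\sin\theta$, with $m=\langle\cos\theta\rangle$. The conserved energy per particle is $u=\langle p^2\rangle/2+(1-m^2)/2$.

The LMCH prescription is the following. Let $\Pi_m$ average a distribution over the orbits of $p^2/2-m\cos\theta$. Starting from $\bar f_0=\Pi_{m_0}f_0$, with $m_0=m(0)$, one iterates
\begin{equation}
m_{i+1}=\iint \bar f_i\cos\theta\,d\theta\,dp,\qquad
\bar f_{i+1}=\Pi_{m_{i+1}}\bar f_i .
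\label{map}
\end{equation}
Below a Fermi energy, the limit of this map is kept as the core. Above it, the limit is replaced by a constant density that extends to a separately calculated halo edge. The Fermi energy and the halo density are chosen to restore the norm and the energy.

To see what this leaves out, we first derive an exact identity. Define
\begin{align}
&c=1-\cos\theta,\qquad w=\langle c\rangle=1-m,\nonumber\\
&\varepsilon=\frac{p^2}{2}+c,\qquad h=\frac{p^2}{2}+mc=\varepsilon-wc .
\end{align}
Here $h$ is the one-particle energy measured from the bottom of the instantaneous well, and $\varepsilon$ is the energy of a pendulum with $m=1$. We have $u=\langle\varepsilon\rangle-w^2/2$ and $\dot w=\langle p\sin\theta\rangle$. Hence $\ddot w=\langle p^2(1-c)\rangle-m\langle 2c-c^2\rangle$. Substituting $\langle p^2\rangle=2u-2w+w^2$ and putting $y=2w-u$, we find
\begin{align}
&\dot y=2\dot w,\qquad \ddot w+2y=R,\nonumber\\
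&R=3w^2+m\langle c^2\rangle-\langle cp^2\rangle .
\label{osc}
\end{align}
This is the first equation of a moment hierarchy, of the kind used to describe virial oscillations in Ref.~\cite{GC}. It is that of a driven oscillator of frequency $2$, whose squared amplitude $B=\dot w^2+y^2$ obeys $\dot B=2\dot wR$. On the other hand, $\dot h=-\dot w c$ along each trajectory, so
\begin{equation*}
\frac{d}{dt}\langle h^2\rangle=-\dot w\,\big(\langle cp^2\rangle+2m\langle c^2\rangle\big).
\end{equation*}
When the two rates are added, the terms in $\langle c^2\rangle$ cancel. At every energy, therefore,
\begin{equation}
Q\equiv\langle h^2\rangle+B-2w^3,\qquad
\dot Q=-3\dot w\,\langle cp^2\rangle .
\label{Q}
\end{equation}

Now suppose that the system is cold: initially $\varepsilon\le\eta\ll1$ for all particles. The shape of $f_0$ is otherwise arbitrary. A pendulum has frequency $1-\varepsilon/8+\dots$, so phases mix on the time scale $1/\eta$. Since $Q=O(\eta^2)$ and $\dot Q=O(\eta^3)$, one might expect $Q$ to change completely during this time. It does not, because $\dot w$ oscillates at frequency $2$, while $\langle cp^2\rangle$ contains at leading order only the frequencies $0$ and $4$.

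Let $\varepsilon_h(t)$ be the largest value of $\varepsilon$ among the particles. Our first result is the following. \emph{There are positive numerical constants $\eta_0$, $a$, and $C$ such that, for $\eta\le\eta_0$ and $0\le t\le a/\eta^2$,}
\begin{equation}
|Q(t)-Q(0)|\le C\eta^2\sigma,\qquad \varepsilon_h(t)\le C\sigma,
\label{main}
\end{equation}
\emph{where $\sigma=\eta+\eta^2t$.} The constants depend neither on $N$ nor on $f_0$. The relative error $\sigma$ remains small for any number of mixing times much less than $1/\eta$. Below, $C$ may change from line to line.

To prove Eq.~(\ref{main}), note first that $w-w^2/2\le u\le\eta$. By continuity $w$ cannot reach $1$, and so at all times
\begin{equation}
w\le2\eta,\quad |\dot w|\le\langle\varepsilon\rangle\le2\eta,\quad |y|\le3\eta .
\end{equation}
Moreover $cp^2\le\varepsilon^2/2$ and $|R|\le5\langle\varepsilon^2\rangle$.

Let $L=p\,\partial_\theta-\sin\theta\,\partial_p$ be the Liouville operator of the pendulum. We need solutions of
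\begin{equation}
(L^2+4)\,b_1=\varepsilon c,\qquad (L^2+4)\,b_2=cp^2
\label{hom}
\end{equation}
that are analytic near the origin and satisfy $b_j=O(\varepsilon^j)$. Near its minimum the pendulum has analytic action-angle coordinates $\zeta=\sqrt{2I}\exp(i\varphi)$~\cite{SM}. In them $L=\omega(I)\partial_\varphi$, with $\omega=1-I/8+O(I^2)$, and the symmetry $(\theta,p)\to(-\theta,-p)$ is $\varphi\to\varphi+\pi$. An even analytic function has an expansion ${\rm Re}\sum_{n\ge0}g_n(I)\zeta^{2n}$, and $L^2+4$ multiplies its $n$th term by $4(1-n^2\omega^2)$.

For $n\neq1$ this factor is bounded away from zero, uniformly in $n$ and in small complex $I$. Dividing by it preserves both analyticity and the order of vanishing. For $n=1$ the factor has a simple zero at $I=0$. For the source $\varepsilon c$, the coefficient $g_1$ contains the factor $\varepsilon=O(I)$, so the quotient is analytic and $b_1=O(\varepsilon)$. The source $cp^2$ begins with $\theta^2p^2/2$, which is $I^2(1-\cos4\varphi)/4$ at leading order and has no second harmonic. Hence $g_1=O(I^2)$ and $b_2=O(\varepsilon^2)$. The operators $L$ and $\sin\theta\,\partial_p$ do not lower the order of vanishing. Thus, in a fixed region $\varepsilon\le\varepsilon_*$, the functions $G_j=\dot w\,Lb_j+2y\,b_j$ obey
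\begin{equation}
|G_j|+|\sin\theta\,\partial_pG_j|\le C\eta\,\varepsilon^j .
\label{Gbound}
\end{equation}

Along a true trajectory, the derivative of a function of $(\theta,p)$ is given by $L+w\sin\theta\,\partial_p$. Using Eq.~(\ref{osc}),
\begin{equation}
\frac{dG_j}{dt}=\dot w\,(L^2+4)b_j+R\,Lb_j+w\sin\theta\,\partial_pG_j .
\label{Gdot}
\end{equation}
Consider the longest time interval on which $\varepsilon_h\le\varepsilon_*$ and $\langle\varepsilon^2\rangle\le8\eta^2$. There the last two terms of Eq.~(\ref{Gdot}) are $O(\eta^2\varepsilon^j)$. For $j=2$, the average of the first term cancels the right-hand side of Eq.~(\ref{Q}). For $j=1$, the first term cancels the leading part of $d(h^2)/dt=-2\dot w\varepsilon c+2w\dot wc^2$. We obtain
\begin{align}
\frac{d}{dt}\big(Q+3\langle G_2\rangle\big)&=O(\eta^4),\label{d1}\\
\frac{d}{dt}\big(h^2+2G_1\big)&=O(\eta^2\varepsilon).\label{d2}
\end{align}

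Equations (\ref{Gbound}) and (\ref{d1}) give the first inequality in Eq.~(\ref{main}). Next let $E$ be the largest value of $\varepsilon$ reached by a given particle up to time $t$. Since $h\ge m\varepsilon$, Eq.~(\ref{d2}) gives $E^2\le C(\eta^2+\eta E+\eta^2tE)$, which implies the second inequality. Finally, $Q(0)\le6\eta^2$ and $m^2\langle\varepsilon^2\rangle\le Q+2w^3$. If $\eta_0$ and $a$ are small enough, the two inequalities therefore give $\varepsilon_h\le\varepsilon_*/2$ and $\langle\varepsilon^2\rangle\le7\eta^2$ for $t\le a/\eta^2$. The interval cannot end before this time, and the proof is complete.

The law extends to infinite time if the system actually relaxes. Suppose that $V=\int_T^\infty|\dot m|\,dt\le1$ for some $T\le a/\eta^2$. Because $|\dot h|\le2|\dot m|h$, the energy of a particle grows after $T$ by at most a factor $\exp(2V)$. Equation (\ref{Q}) then shows that $Q$ changes by at most $C\eta^2V$. Hence \emph{Eq.~(\ref{main}) holds for all $t\ge T$, with $\sigma=\eta+\eta^2T+V$.} For example, any decay $|\dot m|\le C\eta(1+\eta t)^{-s}$ with $s>1$ gives $\sigma=O(\eta^{1-1/s})$, on taking $T=\eta^{-1-1/s}$.

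A second extension assumes nothing about damping, and explains the origin of $Q$. All cold particles have nearly the same frequency, so their total action is an adiabatic invariant. This mechanism is familiar from resonant perturbation theory~\cite{BGG}, and averaging has been applied to the repulsive HMF model in Ref.~\cite{BBDR}. Here the total action and the energy agree at leading order, and $Q$ comes from their difference.

Precisely, put $z=\theta+ip$, $J=|z|^2/2$, and $Z=\langle z^2\rangle/2$. Polynomials in the even moments $\langle z^k\bar z^l\rangle$ are closed under the Poisson bracket $\{\langle F\rangle,\langle F'\rangle\}=\langle\{F,F'\}\rangle$, which takes total degrees $d$ and $d'$ to $d+d'-2$. The energy expands as $u=\langle J\rangle+u_4+\dots$, with $u_4=-\langle\theta^4\rangle/24-\langle\theta^2\rangle^2/8$. The bracket with $\langle J\rangle$ is diagonal on products of moments. The Birkhoff procedure therefore yields a formal integral $A=\langle J\rangle+\dots$, such that $u-A$ begins with the average of $u_4$ over the harmonic motion,
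\begin{equation}
\bar u_4=-\tfrac1{16}\big(\langle J^2\rangle+|Z|^2+2\langle J\rangle^2\big).
\end{equation}
The formal integral $16(A-u)-2u^2$ thus begins with $\langle J^2\rangle+|Z|^2$, which is also the quartic part of $Q$.

Truncate this integral at degree $2n$. By Taylor's theorem its time derivative is at most $C_n\varepsilon_h^{n+1}$. By H\"older's inequality it differs from $Q$ by at most $C_n\langle\varepsilon^3\rangle\le C_n\varepsilon_h\langle\varepsilon^2\rangle$. Also $\langle\varepsilon^2\rangle\le C(\eta^2+|Q-Q(0)|)$. If $\varepsilon_h$ has stayed below a sufficiently small value $E$ up to time $t$, it follows that
\begin{equation}
|Q(t)-Q(0)|\le C_n\big(\eta^2E+tE^{n+1}\big).
\label{long}
\end{equation}
As long as the halo stays below some positive power of $\eta$, the law therefore persists up to any fixed power of $1/\eta$.

We now express the law in terms of simple observables. Over a time $\pi$, each particle follows a harmonic oscillation up to an error $O(\varepsilon^{1/2}(\eta+\varepsilon))$. Its mean value of $p^4$ is then $\frac32h^2+O(\varepsilon^2(\eta+\varepsilon))$. By Eq.~(\ref{osc}), the mean of $\dot m^2$ is $B/2+O(\eta^3)$. Let us scale a fixed initial shape, so that $u$ is of order $\eta$. Equation (\ref{main}) becomes
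\begin{align}
{\cal K}&\equiv\frac{1}{\pi u^2}\int_t^{t+\pi}\big(\langle p^4\rangle+3\dot m^2\big)\,dt'\nonumber\\
&=\frac32\,\frac{\langle J^2\rangle_0+|Z_0|^2}{u^2}+O(\sigma),
\label{kurt}
\end{align}
where the subscript $0$ denotes initial values. In a stationary state $\dot m=0$ and $\langle p^2\rangle=u+O(\eta^2)$, so ${\cal K}$ is the kurtosis of the momentum distribution. Equivalently, \emph{the variance of the one-particle energy grows by the amount that the squared oscillation amplitude loses}, to leading order.

For concreteness, take the water-bag $|\theta|\le\theta_0$, $|p|\le p_0$, with mismatch $\beta=(\theta_0^2-p_0^2)/(\theta_0^2+p_0^2)$. At leading order $u=(\theta_0^2+p_0^2)/6$, $Z_0=\beta u$, and $\langle J^2\rangle_0=(7+2\beta^2)u^2/5$. Therefore
\begin{equation}
{\cal K}=\tfrac{21}{10}\,(1+\beta^2)+O(\sigma).
\label{wb}
\end{equation}
For the population-inverted density of Ref.~\cite{TPL}, which is proportional to $\theta^2/\theta_0^2+p^2/p_0^2$ inside the ellipse with semi-axes $\theta_0$ and $p_0$, one has $Z_0=\beta u$ and $\langle J^2\rangle_0=\frac9{16}(2+\beta^2)u^2$. This gives ${\cal K}=\frac{27}{16}+\frac{75}{32}\beta^2+O(\sigma)$.

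We can now compare with LMCH. It is convenient to follow one particle through the map (\ref{map}). Step $i$ moves it to a random point of its orbit $h_i=p^2/2+m_ic$, and the update of the magnetization then changes its energy by $(m_{i+1}-m_i)c$. Let $\Gamma(\varepsilon)$ be the time average of $c$ on a pendulum orbit, which is smooth near $\varepsilon=0$. With both averages taken over $\bar f_i$,
\begin{align*}
1-m_{i+1}&=\big\langle\Gamma\big(p^2/2m_i+c\big)\big\rangle,\\
1-m_{i+2}&=\big\langle\Gamma\big(p^2/2m_{i+1}+c\big)\big\rangle .
\end{align*}
As long as $h_i\le2\eta$, this gives $|m_{i+2}-m_{i+1}|\le C\eta|m_{i+1}-m_i|$. Since $m_1-m_0=O(\eta)$, induction shows that the map converges geometrically and changes each energy by only $O(\eta^2)$ in all. Its limit has ${\cal K}=\frac32\langle J^2\rangle_0/u^2+O(\eta)$. The term $|Z_0|^2$ of Eq.~(\ref{kurt}) is missing.

One might hope that the halo supplies it. We show that it cannot whenever the initial density of $J$ is nonincreasing, as it is for any water-bag that is star-shaped about the origin. Let $I$ now be the action in the final well, and let $I_F$ and $I_h$ correspond to the Fermi energy and the halo edge. The map gives each particle an action within $\kappa=C\eta^2$ of its initial $J$. Let $S(I)$ be the fraction of particles above $I$ in the LMCH state. Let $S_0(I)$ be the fraction with initial $J>I+\kappa$, which is a convex function.

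On $[0,I_F]$ we have $S\ge S_0$. On $[I_F,I_h]$ the function $S$ falls linearly to zero, so $S-S_0$ is concave, and beyond $I_h$ we have $S=0$. Hence $S-S_0$ is nonnegative up to some $I_*\le I_h$ and nonpositive afterwards, which implies $\int(I-I_*)(S-S_0)\,dI\le0$. Since $\langle I\rangle=\int S\,dI$ and $\langle I^2\rangle=2\int IS\,dI$,
\begin{equation*}
\langle I^2\rangle\le\langle J^2\rangle_0+2I_*\big(\langle I\rangle-\langle J\rangle_0+\kappa\big).
\end{equation*}
The energy constraint reads $\langle h\rangle=u+O(\eta^2)$, and $I=h+O(\eta h+h^2)$. The bracket is therefore $O(\eta^2+\langle I^2\rangle)$. For small $I_h$ we conclude that $\langle I^2\rangle\le\langle J^2\rangle_0+C\eta^2I_h$, that is,
\begin{equation}
{\cal K}_{\rm LMCH}\le\frac32\,\frac{\langle J^2\rangle_0}{u^2}+O(\eta+I_h).
\end{equation}
This holds however the halo edge is calculated, provided that it is small. A halo edge of order one is excluded by Eq.~(\ref{main}) whenever $\sigma$ is small.

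For the rectangular water-bag the bound is $\frac{21}{10}+\frac35\beta^2$. As $|\beta|\to1$ it tends to $2.7$, while Eq.~(\ref{wb}) gives $4.2$. The discrepancy is present whether or not the oscillation dies out, because ${\cal K}$ includes $\dot m^2$. The LB profile does not remove it. In a harmonic well that profile is log-concave in $J$, so $\langle J^2\rangle\le2\langle J\rangle^2$ and ${\cal K}\le3$. Equation (\ref{wb}) exceeds this value when $\beta^2>3/7$.

The new law also determines the halo edge of the CH theory without any test-particle calculation. We work at leading order in $\eta$, and consider a water-bag of area $2\pi J_0$ with $2u>J_0$. Any nonincreasing stationary density of $J$ that respects incompressibility can be written as ${\rm Prob}(X>J)/J_0$, for some variable $X\ge0$. The norm, the energy, and $Q$ fix the first three moments of $X$ to be $J_0$, $2J_0u$, and $3J_0Q$. A degenerate core with a flat halo corresponds to an $X$ that takes two values, $J_F<J_h$. These must be the roots of the quadratic orthogonal to $1$ and $X$,
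\begin{equation}
(2u-J_0)J^2-(3Q-2J_0u)J+J_0(3Q-4u^2)=0 .
\label{edge}
\end{equation}
The two-step shape remains an assumption. However, orthogonality makes the mean of $(X-J_F)^2(X-J_h)$ vanish for every admissible $X$. The larger root of Eq.~(\ref{edge}) is thus a lower bound on the extent of any such nonincreasing qSS. For a thin rectangle, $J_0\to0$, it is $1.4$ times the largest initial energy.

We turn to high energies, where no symmetry is needed. For a function $\phi(p)$, introduce the divided difference
\begin{equation*}
D(p,p')=\frac{\phi'(p)-\phi'(p')}{p-p'}=\int_0^1\phi''\big(p'+s(p-p')\big)\,ds .
\end{equation*}
Denote by $\langle\!\langle\cdot\rangle\!\rangle$ the average over independent pairs. Symmetrizing Eq.~(\ref{eom}) gives
\begin{equation*}
\frac{d\langle\phi\rangle}{dt}
=-\tfrac12\big\langle\!\big\langle D\,(p-p')\sin(\theta-\theta')\big\rangle\!\big\rangle .
\end{equation*}
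The factor $-(p-p')\sin(\theta-\theta')$ is the time derivative of $\cos(\theta-\theta')$. No small denominator appears, for the same reason that binary collisions in one dimension leave the momentum distribution unchanged~\cite{EF}. We are led to define
\begin{equation}
Q_\phi=\langle\phi\rangle-\tfrac12\big\langle\!\big\langle D\cos(\theta-\theta')\big\rangle\!\big\rangle .
\end{equation}
Only the change of $D$ contributes to $\dot Q_\phi$. Each partial derivative of $D$ is at most $\frac12\sup|\phi'''|$, and $|\dot p|\le|\vec m|$, where $\vec m=\langle(\cos\theta,\sin\theta)\rangle$. Therefore, for any initial condition,
\begin{equation}
|Q_\phi(t)-Q_\phi(0)|\le\tfrac12\sup|\phi'''|\int_0^t|\vec m|\,dt' .
\label{hotlaw}
\end{equation}

Let $f_0=g(\theta,p/p_0)/p_0$, where $g$ is a fixed smooth probability density with compact support. The initial magnetization may be as close to $1$ as we like. We use the theorem of Faou and Rousset~\cite{FR}. It concerns a smooth homogeneous background that satisfies the Penrose stability condition, plus a perturbation $\delta\,r$ with $r$ in a weighted Sobolev space $H^7$. For small $\delta$, it states that the magnetization is at most $C\delta(1+t)^{-6}$ and that the solution converges weakly to a homogeneous state.

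The zero background satisfies the stability condition trivially. The theorem places no restriction on the sign or the mean of $r$, so the sign of the interaction is then immaterial. In the variables $p/p_0$ and $p_0t$, our problem is equivalent to the one with initial condition $p_0^{-2}g$. For large $p_0$ a homogeneous qSS is therefore reached, and $\int_0^\infty|\vec m|\,dt\le C/p_0$. The momenta remain bounded, so the pair term of $Q_\phi$ tends to zero as $t\to\infty$.

To evaluate the pair term at $t=0$, let
\begin{equation*}
n_0(p)=\int f_0\,d\theta,\qquad \rho(p)=\int\exp(i\theta)f_0\,d\theta .
\end{equation*}
Exchanging $p$ and $p'$ in one half of $D$ gives
\begin{equation*}
\tfrac12\big\langle\!\big\langle D\cos(\theta-\theta')\big\rangle\!\big\rangle_0
={\rm Re}\int dp\,\phi'(p)\rho(p)\,{\rm P}\!\!\int\frac{\rho^*(p')\,dp'}{p-p'},
\end{equation*}
where P denotes the principal value. An integration by parts yields our second result. \emph{For large $p_0$, the momentum distribution at infinite time is}
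\begin{equation}
n_{\rm qSS}=n_0+\frac{\partial}{\partial p}\,{\rm Re}\left[\rho(p)\,{\rm P}\!\!\int\frac{\rho^*(p')\,dp'}{p-p'}\right]+n_{\rm err},
\label{hot}
\end{equation}
\emph{where $|\int\phi\,n_{\rm err}\,dp|\le Cp_0^{-1}\sup|\phi'''|$ and $C$ depends only on $g$.} For observables that vary on the scale $p_0$, the explicit correction is of order $p_0^{-2}$ and the error is of order $p_0^{-4}$. Formal perturbative and quasilinear treatments of the relaxation can be found in Ref.~\cite{pert}. The conservation law gives a closed form together with a bound that is valid at infinite time.

To compare with LMCH, take $f_0$ to be a product of even functions of $\theta$ and of $p$, so that $\rho=m_0n_0$ with $m_0\neq0$. Let $n_0$ vanish near $p=0$, which makes it population inverted. All orbits in the map (\ref{map}) then rotate rapidly, and the time average of $\cos\theta$ on them is $O(m_i/p_0^2)$. It follows that $m_{i+1}=O(m_i/p_0^2)$. Through the whole iteration, the kinetic energy of a particle changes by
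\begin{equation*}
-m_0\cos\theta+m_0\cos\theta'+O(p_0^{-2}),
\end{equation*}
where $\theta$ is its initial position and $\theta'$ its position after the first mixing. For a given initial point, $\cos\theta'$ has mean $O(p_0^{-2})$. Expanding an even observable to first order in this change, we find, again up to $O(p_0^{-4})$,
\begin{equation}
n_{\rm core}=n_0+m_0^2\,\frac{\partial}{\partial p}\left[\frac{n_0(p)}{p}\right].
\end{equation}

This is Eq.~(\ref{hot}) with $p'$ set to zero in the denominator. Local mixing treats the field as though it were produced by particles at rest. Near the smallest positive momentum in the support, the true integral ${\rm P}\int_0^\infty2p\,n_0(p')\,dp'/(p^2-p'^2)$ is negative, while $1/p$ is positive. The slowest particles therefore speed up on average, whereas the map slows them down. The halo step cannot repair this, since it only replaces the distribution above the Fermi energy by a constant.

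In summary, collisionless relaxation in the HMF model preserves information that the LB, CH, and LMCH theories do not use. At low energy, the initial oscillation either persists or is converted into a calculable spread of one-particle energies. At high energy, a family of conservation laws determines the leading change of the entire momentum distribution. In both limits these laws replace the local mixing hypothesis by a controlled calculation, and show that LMCH does not hold for arbitrary initial conditions.

Our results do not cover the intermediate energies simulated in Ref.~\cite{TPL}, and do not conflict with the agreement found there. Nor have we proved that a cold system relaxes. The low-energy law is unconditional for $t\ll\eta^{-2}$, and its extensions to longer times require either damping or a confined halo. It would be interesting to use Eq.~(\ref{Q}), which is exact at every energy, to build a closure that joins the two limits.

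\end{document}
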